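\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\II}{\mathcal{I}}
\newcommand{\hG}{\widehat{G}}
\renewcommand{\phi}{\varphi}

\title[The Mackey problem for countable, metrizable and free groups]{The Mackey problem for countable, metrizable and free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
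We prove that a countable locally quasi-convex abelian group has a Mackey topology if and only if it has finite exponent or all its characters are continuous. So $\ZZ$ carries no non-discrete Mackey topology, and a product of two Mackey groups may have no Mackey topology. A metrizable locally quasi-convex group is shown to be Mackey if and only if it is $g$-barrelled or every weak${}^*$ compact set of its continuous characters has a finite multiple. For an arbitrary Tychonoff space $X$, the free abelian group $A_G(X)$ has a Mackey topology only if $X$ is discrete. We also determine which quasibarrelled and which separable locally convex spaces have a Mackey group topology.
\end{abstract}

\maketitle

\section{Introduction}

By the Mackey--Arens theorem, among the locally convex topologies on a vector space $E$ with a prescribed dual $E'$ there is a finest one, namely the topology $\mu(E,E')$ of uniform convergence on the weak${}^*$ compact absolutely convex subsets of $E'$. Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMPT} asked whether this remains true for locally quasi-convex (lqc) abelian groups.

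Let $G$ be a Hausdorff lqc abelian group. We write $G^*$ for the group of all characters of $G$ and $\hG$ for the subgroup of continuous ones. Both groups always carry the topology of pointwise convergence. A group topology on $G$ is {\em compatible} if its group of continuous characters is $\hG$.

\begin{definition}[\cite{CMPT,G16}]
The finest compatible lqc topology on $G$, if there is one, is the {\em Mackey topology} of $G$, and in this case $G$ is {\em pre-Mackey}. The group $G$ is {\em Mackey} (respectively, {\em quasi-Mackey}) if its own topology is the greatest (respectively, a maximal) compatible lqc topology. It is {\em $g$-barrelled} if all compact subsets of $\hG$ are equicontinuous.
\end{definition}

All $g$-barrelled lqc groups are Mackey \cite{CMPT}. Groups of finite exponent, also called {\em bounded}, are pre-Mackey, and the metrizable ones among them are Mackey, see \cite{ABDM,AD}. In the opposite direction, Au{\ss}enhofer \cite{Aus1} and Gabriyelyan \cite{Gs} showed that the Graev free abelian group $A_G(\mathbf{s})$ over a convergent sequence is not pre-Mackey. Gabriyelyan \cite{GA} extended this to the free abelian groups over non-discrete zero-dimensional metrizable spaces, and Au{\ss}enhofer \cite{Aus2} gave another example on $\ZZ^{(\NN)}$. General criteria in terms of polar topologies are given in \cite{G22}, and the subject is surveyed in \cite{AD}.

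The group $A_G(\mathbf{s})$ is countable. Our first result decides the problem for every countable group. It shows that, outside the two known positive cases, a Mackey topology never exists.

\begin{theorem}\label{t:countable}
A countable lqc abelian group $G$ is pre-Mackey if and only if $G$ is bounded or $\hG=G^*$. In particular, a countable unbounded Mackey group is discrete.
\end{theorem}

It was proved in \cite{AB} that non-discrete linear topologies on $\ZZ$ are not Mackey, and products of Mackey groups were studied in \cite{G22}. Theorem \ref{t:countable} has the following consequences for these two problems.

\begin{corollary}\label{c:Z}
\begin{enumerate}
\item[{\rm (i)}] The only Mackey topology on $\ZZ$ is the discrete one. For every prime $p$, the group $\ZZ$ with the $p$-adic topology is not pre-Mackey.
\item[{\rm (ii)}] The discrete group $\ZZ$ and the subgroup $\ZZ_2^{(\NN)}$ of the compact group $\ZZ_2^{\NN}$, where $\ZZ_2=\ZZ/2\ZZ$, are Mackey groups whose product is not pre-Mackey.
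\end{enumerate}
\end{corollary}

Next we describe all metrizable Mackey groups. Call a set $K\subseteq G^*$ {\em virtually bounded} if $mK=\{m\chi:\chi\in K\}$ is finite for some integer $m\geq 1$.

\begin{theorem}\label{t:metrizable}
A metrizable lqc abelian group $G$ is Mackey if and only if it is $g$-barrelled or every compact subset of $\hG$ is virtually bounded. In particular, a connected metrizable lqc group is Mackey if and only if it is $g$-barrelled.
\end{theorem}

Metrizability cannot be omitted here, see Remark \ref{r:example}.

The paper \cite{GA} ends with the question whether the free abelian group over some non-discrete Tychonoff space is pre-Mackey. The answer is no.

\begin{theorem}\label{t:free}
For a Tychonoff space $X$, the group $A_G(X)$ is pre-Mackey if and only if $X$ is discrete. If $X$ is non-discrete and zero-dimensional, then $A_G(X)$ is not quasi-Mackey either.
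\end{theorem}

This covers Markov's free abelian group as well, since the latter is the Graev group over $X$ with one isolated point added.

Barrelled locally convex spaces are Mackey groups \cite{CMPT}. There are metrizable locally convex spaces which are not Mackey groups \cite{G16}, and $C_p(X)$ is a Mackey group only if it is barrelled \cite{GCp}. The next theorem strengthens the last two results. Recall that metrizable spaces and the spaces $C_p(X)$ are quasibarrelled.

\begin{theorem}\label{t:lcs}
Let $E$ be a real locally convex space.
\begin{enumerate}
\item[{\rm (i)}] If $E$ is quasibarrelled, then it is a pre-Mackey group if and only if it is barrelled.
\item[{\rm (ii)}] If $E$ is separable, then it is a pre-Mackey group if and only if every weak${}^*$ compact subset of $E'$ has weak${}^*$ compact closed absolutely convex hull. In this case $\mu(E,E')$ is $g$-barrelled and is the Mackey group topology of $E$.
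\end{enumerate}
\end{theorem}

All these results come from one construction, whose main consequence is the following theorem. A sequence in $\hG$ is {\em null} if it converges to zero pointwise. A null sequence is {\em unbounded} if no positive integer annihilates all but finitely many of its terms.

\begin{theorem}\label{t:null}
Let $G$ be a pre-Mackey group such that $\hG$ contains an unbounded null sequence. Then every null sequence in $\hG$ is equicontinuous in the Mackey topology of $G$.
\end{theorem}

The starting point is the argument of \cite{Gs}, where the characters $(\frac12 n_k)_k$ of $\ZZ^{(\NN)}$ are controlled by the two sequences $(zn_k)_k$ and $((z+\frac12)n_k)_k$ with $z$ irrational. Each of these sequences maps the group densely into the group of null sequences in the circle, whose dual is $\ZZ^{(\NN)}$ (see \cite{G10,DMPT}). We show that an {\em arbitrary} null sequence, once it is cut into alternating blocks, can be perturbed into sequences which behave almost in the same way. The perturbations are modelled on the classical construction of Kronecker sets \cite[Chapter 5]{Rud}.

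\section{Proof of Theorem \ref{t:null}}\label{sec:null}

Let $\NN=\{1,2,\dots\}$ and $\TT=\IR/\ZZ$. For $t\in\TT$, let $|t|$ be the distance from $t$ to $0$. We use the elementary implication
\begin{equation}\label{e:multiples}
|kt|\leq \tfrac14 \ \text{ for } k=1,\dots,n \quad\Longrightarrow\quad |t|\leq \tfrac1{4n}.
\end{equation}
For $U\subseteq G$, put $U^\triangleright=\{\chi\in G^*: |\chi(g)|\leq\frac14 \text{ for all } g\in U\}$. By (\ref{e:multiples}), a set of characters is equicontinuous if and only if it lies in $U^\triangleright$ for some neighborhood $U$ of zero. A group topology is {\em locally quasi-convex} if it has a base at zero consisting of sets $U$ which satisfy $U=\{g: |\chi(g)|\leq \frac14 \text{ for all } \chi\in U^\triangleright\}$.

Throughout, $G$ is a Hausdorff lqc abelian group. For $S\subseteq G^*$, set
\[
\|g\|_S=\sup\{|\chi(g)|:\chi\in S\}\qquad (g\in G).
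\]
This seminorm defines a group topology $\tau_S$, possibly non-Hausdorff, which is lqc by (\ref{e:multiples}). The set $S$ is equicontinuous in a group topology $\nu$ exactly when $\tau_S\leq\nu$. Let $[S]$ be the group of $\tau_S$-continuous characters. We call $S$ {\em admissible} if $[S]\subseteq\hG$. Equicontinuous sets and subsets of admissible sets are admissible. The closure of $S$ in the compact group $G^*$ defines the same seminorm as $S$, so the closure of an admissible set is a compact subset of $\hG$.

The first two lemmas are essentially known, cf.\ \cite[Proposition 3.11]{CMPT} and \cite{G22}.

\begin{lemma}\label{l:finite}
If $S$ is admissible and $F\subseteq\hG$ is finite, then $S\cup F$ is admissible.
\end{lemma}

\begin{proof}
Let $\overline G$ be the Hausdorff completion of $(G,\tau_S)$, and let $\Gamma$ be the closure of the natural image of $G$ in $\overline G\times\TT^F$. Any $\eta\in[S\cup F]$ induces a continuous character of $\Gamma$. Its restriction to the compact group $\Gamma_0=\Gamma\cap(\{0\}\times\TT^F)$ extends to a character of $\TT^F$. So, after subtracting from $\eta$ an integer combination of elements of $F$, we may assume that it vanishes on $\Gamma_0$. If $\|g_n\|_S\to0$, then every subsequence of $(g_n)$ has a further subsequence whose image converges to a point of $\Gamma_0$. Hence $\eta(g_n)\to0$. Thus $\eta\in[S]\subseteq\hG$.
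\end{proof}

\begin{lemma}\label{l:criterion}
\begin{enumerate}
\item[{\rm (i)}] If $G$ has a Mackey topology $\mu$, then a set is admissible if and only if it is $\mu$-equicontinuous. Hence finite unions, sums and differences of admissible sets are admissible.
\item[{\rm (ii)}] If the union of any two admissible sets is admissible, then $G$ is pre-Mackey. If all admissible sets are equicontinuous, then $G$ is Mackey.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be admissible. The supremum of the topologies $\tau_{S\cup F}$ over all finite $F\subseteq\hG$ is lqc, and it is compatible by Lemma \ref{l:finite}. So $\tau_S\leq\mu$. The converse holds because $\mu$ is compatible.

(ii) A compatible lqc topology $\nu$ is the supremum of the topologies $\tau_{U^\triangleright}$, where $U$ runs over the $\nu$-neighborhoods of zero, and all these sets $U^\triangleright$ are admissible. This gives the second assertion. If the admissible sets are directed by inclusion, then the supremum of the corresponding topologies $\tau_S$ is compatible, which gives the first one.
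\end{proof}

The {\em cluster set} of an infinite family $(\alpha_i)_{i\in I}$ in $G^*$ consists of those $\chi\in G^*$ each of whose neighborhoods contains $\alpha_i$ for infinitely many $i$. If $C$ is the cluster set and $\|g\|_C<\delta$, then, by the compactness of $G^*$, only finitely many $i$ satisfy $|\alpha_i(g)|\geq\delta$.

\begin{definition}\label{d:Kronecker}
A family $(\alpha_i)_{i\in I}$ in $\hG$ is {\em asymptotically Kronecker} if for every $\e>0$ there is a finite set $J\subseteq I$ with the following property: for each finitely supported $x\in\TT^I$ vanishing on $J$ there is $g\in G$ such that $|\alpha_i(g)-x_i|\leq\e$ for all $i\in I$.
\end{definition}

\begin{lemma}\label{l:Kronecker}
If $(\alpha_i)_{i\in I}$ is asymptotically Kronecker and its cluster set $C$ is admissible, then $S=\{\alpha_i:i\in I\}$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $\eta\in[S]\setminus\hG$. Choose $M\in\NN$ such that
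\begin{equation}\label{e:M}
\|g\|_S\leq \tfrac1M\quad\Longrightarrow\quad|\eta(g)|\leq\tfrac18.
\end{equation}
We define $g_n\in G$ and finite sets $D_n\subseteq I$ by induction. Let $J_n$ be the union of $D_1,\dots,D_{n-1}$ and the set given by Definition \ref{d:Kronecker} for $\e=1/n$. By Lemma \ref{l:finite}, the set $C\cup\{\alpha_i:i\in J_n\}$ is admissible, so $\eta$ is discontinuous for its seminorm. Hence there is $g_n\in G$ with
\[
\|g_n\|_C<\tfrac1n,\qquad |\alpha_i(g_n)|<\tfrac1n \ \text{ for } i\in J_n,\qquad |\eta(g_n)|>\tfrac14 .
\]
The set $D_n=\{i:|\alpha_i(g_n)|\geq 1/n\}$ is finite and disjoint from $J_n$.

Take $x^n\in\TT^I$ supported on $D_n$ such that $Mx^n_i=\alpha_i(g_n)$ and $|x_i^n|\leq\frac1{2M}$ for $i\in D_n$. Then take $h_n\in G$ with $|\alpha_i(h_n)-x^n_i|\leq 1/n$ for all $i\in I$. We have $\|g_n-Mh_n\|_S\leq (M+1)/n$, and therefore $\eta(g_n)-M\eta(h_n)\to0$. So a cluster point $t$ of the sequence $(\eta(h_n))$ satisfies $|Mt|\geq\frac14$.

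Choose indices $2M^2\leq n_1<\dots<n_M$ for which the points $\eta(h_{n_k})$ are so close to $t$ that $h=h_{n_1}+\dots+h_{n_M}$ satisfies $|\eta(h)|>\frac18$. Since the sets $D_n$ are pairwise disjoint, $\|h\|_S\leq\frac1{2M}+\frac M{n_1}\leq\frac1M$. This contradicts (\ref{e:M}).
\end{proof}

We say that a sequence $(\xi_k)$ in $\hG$ is {\em unbounded at zero} if, for each $m\in\NN$ and each neighborhood $W$ of zero in $G^*$, there are infinitely many $k$ with $\xi_k\in W$ and $m\xi_k\neq0$. Every unbounded null sequence has this property. A subset of $\TT$ is {\em $\e$-dense} if every point of $\TT$ is at distance at most $\e$ from one of its points.

\begin{lemma}\label{l:independent}
Let $(\xi_k)$ be unbounded at zero, let $F\subseteq G^*$ be finite, let $\e>0$, and let $W$ be a neighborhood of zero in $G^*$. Then there are arbitrarily large $k$ such that $\xi_k\in W$ and $\xi_k(E)$ is $\e$-dense for some finite set $E\subseteq\{g:\|g\|_F<\e\}$.
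\end{lemma}

\begin{proof}
For every pair $\lambda=(V,m)$, where $V$ is a neighborhood of zero in $G^*$ and $m\in\NN$, choose $k\geq m$ such that $\zeta_\lambda:=\xi_k$ belongs to $V$ and $m!\,\zeta_\lambda\neq0$. The net $(\zeta_\lambda)$ tends to zero, and for each integer $m\neq0$ we have $m\zeta_\lambda\neq 0$ eventually.

Let $Y$ be the closure of the image of $G$ in $\TT^F$, and let $Y_\lambda\subseteq Y\times\TT$ be the closure of the image of $G$ under $g\mapsto\big((\chi(g))_{\chi\in F},\zeta_\lambda(g)\big)$. A nontrivial character of $Y\times\TT$ is given by a pair $(\psi,m)\neq(0,0)$, where $\psi$ lies in the group generated by $F$ and $m\in\ZZ$. It vanishes on $Y_\lambda$ if and only if $\psi+m\zeta_\lambda=0$. This equality fails eventually: if $\psi\neq0$, because $m\zeta_\lambda\to0$, and if $\psi=0$, by the choice of the net. Thus the Fourier coefficients of the normalized Haar measure of $Y_\lambda$ converge to those of the normalized Haar measure of $Y\times\TT$. So the measures converge in the weak${}^*$ topology, and every nonempty open subset of $Y\times\TT$ eventually meets $Y_\lambda$, and hence the image of $G$.

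It remains to apply this to the sets $\{y\in Y:\max_{\chi\in F}|y_\chi|<\e\}\times A$, where $A$ runs over a finite cover of $\TT$ by open arcs of length at most $\e$.
\end{proof}

Given a sequence $(\xi_k)$ which is unbounded at zero, we shall construct a subsequence $(\beta_n)$ of it and finite sets $E_n\subseteq G$ such that
\begin{enumerate}
\item[(a)] $\beta_n(E_n)$ is $2^{-n}$-dense for every $n$;
\item[(b)] $|\beta_m(g)|\leq2^{-n}$ whenever $g\in E_n$ and $m\neq n$.
\end{enumerate}
Lemma \ref{l:independent} provides the following inductive step.
\begin{enumerate}
\item[$(*)$] If $\beta_m$ and $E_m$ are chosen for $m<n$ and $\Phi\subseteq G^*$ is finite, then one can choose $\beta_n$ and $E_n$ so that (a) and (b) hold for all indices up to $n$, and $\|g\|_\Phi\leq 2^{-n}$ for $g\in E_n$.
\end{enumerate}
Indeed, take $F=\Phi\cup\{\beta_1,\dots,\beta_{n-1}\}$, $\e=2^{-n}$, and let $W$ consist of all $\xi$ such that $|\xi(g)|\leq2^{-m}$ whenever $g\in E_m$ and $m<n$.

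\begin{lemma}\label{l:sum}
Assume {\rm (a)} and {\rm (b)}. Let $I\subseteq\NN$ be infinite, and let $\gamma_n\in\hG$, $n\in I$, satisfy
\begin{enumerate}
\item[{\rm (c)}] $|\gamma_m(g)|\leq 2^{-n}$ whenever $m,n\in I$ and $g\in E_n$.
\end{enumerate}
Then $(\gamma_n+\beta_n)_{n\in I}$ is asymptotically Kronecker. In particular, so is $(\beta_n)_{n\in\NN}$.
\end{lemma}

\begin{proof}
Let $x\in\TT^I$ have finite support $D$ contained in $\{n:n>N\}$. For $n\in D$, choose $g_n\in E_n$ with $|\beta_n(g_n)-x_n|\leq2^{-n}$, and put $g=\sum_{n\in D}g_n$. By (b) and (c), for every $m\in I$ we have
\[
|(\gamma_m+\beta_m)(g)-x_m|\leq\sum_{n\in D}2\cdot2^{-n}\leq2^{1-N}.
\]
For the last assertion take $I=\NN$ and $\gamma_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:null}]
Let $(\xi_k)$ be an unbounded null sequence and $(\gamma_n)$ an arbitrary null sequence in $\hG$.

\smallskip
{\em Claim 1. There are integers $0=N_0<N_1<\cdots$, a subsequence $(\beta_n)$ of $(\xi_k)$ and finite sets $E_n$ which satisfy {\rm (a)}, {\rm (b)} and the following condition, where $B_j=\{n:N_{j-1}<n\leq N_j\}$:}
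\begin{equation}\label{e:blocks}
|\gamma_m(g)|\leq2^{-n}\quad\text{ whenever } n\in B_j,\ g\in E_n \text{ and } m\notin B_{j+1}.
\end{equation}
Put $N_1=1$. Suppose that $N_1,\dots,N_j$ are chosen, together with $\beta_n$ and $E_n$ for $n\leq N_{j-1}$. Apply $(*)$ successively to all $n\in B_j$, each time with $\Phi=\{\gamma_1,\dots,\gamma_{N_j}\}$. This gives (\ref{e:blocks}) for $m\leq N_j$. The set $\bigcup_{n\in B_j}E_n$ is finite and $\gamma_m\to0$. So we can now choose $N_{j+1}>N_j$ so large that (\ref{e:blocks}) also holds for all $m>N_{j+1}$.

\smallskip
{\em Claim 2. Let $I_0$ and $I_1$ be the unions of the blocks $B_j$ with $j$ even and with $j$ odd, respectively. Then the sets}
\[
S_0=\{\gamma_n+\beta_n:n\in I_0\},\qquad S_1=\{\gamma_n+\beta_n:n\in I_1\},\qquad S_2=\{\beta_n:n\in\NN\}
\]
{\em are admissible.} Indeed, neither $I_0$ nor $I_1$ meets two consecutive blocks, so (\ref{e:blocks}) implies (c) for both of them. By Lemma \ref{l:sum}, the three families are asymptotically Kronecker. Each has cluster set $\{0\}$, and Lemma \ref{l:Kronecker} applies.

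\smallskip
Since every $\gamma_n$ belongs to $(S_0\cup S_1)-S_2$, the theorem follows from Lemma \ref{l:criterion}(i).
\end{proof}

\begin{corollary}\label{c:series}
Let $G$ be a pre-Mackey group such that $\hG$ contains an unbounded null sequence. If $\chi_n\in\hG$ and $2^n|\chi_n(g)|\to0$ for every $g\in G$, then the pointwise sum $\eta=\sum_{n\geq1}\chi_n$ belongs to $\hG$.
\end{corollary}

\begin{proof}
The set $S$ of all characters $k\chi_n$ with $1\leq k\leq2^n$ is the range of a null sequence, so it is admissible. If $\|g\|_S\leq\frac14$, then $|\chi_n(g)|\leq2^{-n-2}$ by (\ref{e:multiples}), and hence $|\eta(g)|\leq\frac14$. Thus $\eta\in[S]\subseteq\hG$.
\end{proof}

\section{Proofs of Theorems \ref{t:countable} and \ref{t:metrizable}}

We begin with the positive part. For bounded groups the next proposition is known \cite{ABDM,AD}, and the proof is an adaptation of that case.

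\begin{proposition}\label{p:bounded}
If every compact subset of $\hG$ is virtually bounded, then $G$ is pre-Mackey. If, in addition, $G$ is metrizable, then it is Mackey.
\end{proposition}

\begin{proof}
We show that the admissible sets are exactly the subsets of the sets $F+N$, where $F\subseteq\hG$ is finite and $N$ is a compact subgroup of $\hG$.

For such an $N$, the number $\|g\|_N$ is either $0$ or at least $\frac13$. So $[N]$ consists of the characters vanishing on the annihilator of $N$, and $[N]=N$ by Pontryagin duality. By Lemma \ref{l:finite}, $F\cup N$ is admissible, and hence so is $F+N$.

Conversely, let $S$ be admissible with closure $K$, and let $mK$ be finite. Choose a finite $F\subseteq K$ with $mF=mK$. Then $K\subseteq F+D$, where $D=\{\chi\in K-K:m\chi=0\}$. The number $\|g\|_D$ is at most $2\|g\|_S$, and it is either $0$ or at least $1/m$. So the annihilator of $D$ in $G$ is $\tau_S$-open. Its annihilator $N$ in $G^*$, which is the closed subgroup generated by $D$, therefore lies in $[S]\subseteq\hG$. Thus $S\subseteq F+N$.

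The family just described is closed under finite unions, so $G$ is pre-Mackey by Lemma \ref{l:criterion}(ii). If $G$ has a countable base $(U_n)$ at zero, then a compact subgroup $N$ of $\hG$ is covered by the closed sets $N\cap U_n^\triangleright$. By the Baire theorem one of them has nonempty interior in $N$, and finitely many of its translates cover $N$. So all admissible sets are equicontinuous, and $G$ is Mackey.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:countable}]
If $G$ is bounded, apply Proposition \ref{p:bounded}. If $\hG=G^*$, the discrete topology is the Mackey topology.

Conversely, let $G=\{g_1,g_2,\dots\}$ be unbounded and pre-Mackey. The group $G^*$ is compact and metrizable, and $\hG$ is dense in it because it separates the points of $G$. Let $(W_k)$ be a decreasing open base at zero of $G^*$. For each $k$ there is $\xi_k\in\hG\cap W_k$ with $k!\,\xi_k\neq0$. Otherwise the closed subgroup $\{\chi\in G^*:k!\,\chi=0\}$ would contain $W_k$ and have finite index, so that $G^*$, and with it $G$, would be bounded. Clearly $(\xi_k)$ is an unbounded null sequence.

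Let $\eta\in G^*$. Put $\eta_0=0$, and choose $\eta_n\in\hG$ with $|\eta_n(g_i)-\eta(g_i)|\leq4^{-n}$ for $i\leq n$. Corollary \ref{c:series}, applied to $\chi_n=\eta_n-\eta_{n-1}$, gives $\eta\in\hG$. Thus $\hG=G^*$, and the Mackey topology of $G$ is discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Z}]
The $p$-adic topology on $\ZZ$ has only countably many continuous characters, so (i) follows from Theorem \ref{t:countable}. In (ii), the second factor is Mackey by Proposition \ref{p:bounded}. The product is countable and unbounded, and the sum of the coordinates of the second factor defines a discontinuous character of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:metrizable}]
Admissible sets have compact closure in $\hG$, so a $g$-barrelled group is Mackey by Lemma \ref{l:criterion}(ii). Together with Proposition \ref{p:bounded}, this proves the sufficiency.

For the necessity, suppose that $G$ is Mackey, that some compact subset of $\hG$ is not equicontinuous, and that some compact subset of $\hG$ is not virtually bounded. Let $(U_n)$ be a decreasing base at zero of $G$, and put $L_n=U_n^\triangleright$. These sets are compact and equicontinuous, and every equicontinuous set lies in one of them.

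\smallskip
{\em Claim 1. Let $\II$ be a family of subsets of $\hG$ which is closed under taking subsets and finite unions, and let $K\subseteq \hG$ be a nonempty compact set with $K\notin\II$. Then there is a compact $V\subseteq K$ with $V\notin\II$ and the following property: if no subsequence of a sequence in $V$ has its range in $\II$, then the cluster set of this sequence is equicontinuous.}

Let $K'$ be the set of those points of $K$ which have no neighborhood in $K$ belonging to $\II$. It is closed, and it is nonempty because $K$ is compact. By the Baire theorem, there are $j\in\NN$ and a closed neighborhood $V$ in $K$ of some point of $K'$ such that $V\cap K'\subseteq L_j$. Then $V\notin\II$, and all cluster points of a sequence as in the claim lie in $V\cap K'$.

\smallskip
{\em Claim 2. There is a sequence $(\chi_k)$ in $\hG$ which has no equicontinuous subsequence and whose cluster set is equicontinuous and contains zero.}

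Apply Claim 1 to the family of equicontinuous sets, choose $\chi_k'\in V\setminus L_k$, and subtract from this sequence one of its cluster points.

\smallskip
{\em Claim 3. There is a sequence $(\xi_k)$ in $\hG$ which is unbounded at zero and whose cluster set is equicontinuous.}

Apply Claim 1 to the family of virtually bounded sets. As $k!\,V$ is infinite, we can choose $\xi_k'\in V$ with $k!\,\xi'_k\neq k!\,\xi'_i$ for all $i<k$. For each $m$, the characters $m\xi_k'$ with $k\geq m$ are pairwise distinct. So no subsequence is virtually bounded, and the cluster set is equicontinuous. Let $\xi$ be a cluster point and put $\xi_k=\xi_k'-\xi$. Then zero is a cluster point of $(\xi_k)$, and for each $m$ we have $m\xi_k=0$ for at most finitely many $k$.

\smallskip
Now we construct a subsequence $(\gamma_n)$ of $(\chi_k)$, a subsequence $(\beta_n)$ of $(\xi_k)$ and finite sets $E_n$. At step $n$ we first use the fact that zero is a cluster point of $(\chi_k)$ to choose $\gamma_n$ with $|\gamma_n(g)|\leq2^{-m}$ for all $g\in E_m$, $m<n$. Then we apply $(*)$ with $\Phi=\{\gamma_1,\dots,\gamma_n\}$. Conditions (a), (b) and (c) hold with $I=\NN$, so $(\beta_n)$ and $(\gamma_n+\beta_n)$ are asymptotically Kronecker by Lemma \ref{l:sum}.

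The cluster set of $(\gamma_n+\beta_n)$ lies in the sum of the cluster sets of $(\chi_k)$ and $(\xi_k)$. Hence both $(\beta_n)$ and $(\gamma_n+\beta_n)$ have equicontinuous cluster sets, and by Lemma \ref{l:Kronecker} their ranges are admissible. Since $G$ is Mackey, both ranges are equicontinuous. Then so is $(\gamma_n)$, contrary to Claim 2.

Finally, if $G$ is connected, then $\hG$ is torsion-free, and its virtually bounded subsets are finite. In this case the second alternative of the theorem implies the first.
\end{proof}

\begin{remark}\label{r:example}
Theorem \ref{t:metrizable} fails without metrizability, and in Theorem \ref{t:null} null sequences cannot be replaced by arbitrary compact sets. Let $B=\ZZ_2^{(\w_1)}$ have as a base at zero the subgroups $\{b:b|_A=0\}$ with $A\subseteq\w_1$ countable, and let $G=\ZZ\times B$. Then $\hG=\TT\times\Sigma$, where $\Sigma$ is the group of countably supported elements of $\ZZ_2^{\w_1}$. The subgroup $\TT\times\{0\}$ is compact, is not virtually bounded, and contains an unbounded null sequence. The coordinate characters of $B$ together with zero form a compact set which is not equicontinuous. Nevertheless, $G$ is Mackey.

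To see this, let $K$ be the closure of an admissible set and put $D=(K-K)\cap(\{0\}\times\Sigma)$. As in the proof of Proposition \ref{p:bounded}, the closed subgroup $N$ of $G^*$ generated by $D$ lies in $\hG$, so we may view it as a subgroup of $\Sigma$. It is the dual of $B/N^\perp$. If this quotient were uncountable, then uncountably many unit vectors of $B$ would be linearly independent modulo $N^\perp$, and some element of $N$ would be nonzero on all of them, which is impossible. So $N$ is metrizable, hence separable, and thus supported on a countable set $A$. By the definition of $D$, the projection of $K$ to $\TT\times\ZZ_2^A$ is injective. Therefore $K$ is metrizable, and its projection to $\Sigma$ is also supported on a countable set. So $K$ annihilates an open subgroup of $G$ and is equicontinuous. By Lemma \ref{l:criterion}(ii), $G$ is Mackey.
\end{remark}

\section{Proof of Theorem \ref{t:free}}

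Let $e$ be a point of a Tychonoff space $X$. The Graev group $G=A_G(X)$ is algebraically the free abelian group on $X\setminus\{e\}$, with $e$ as its zero. It contains $X$ as a subspace, and every continuous map from $X$ to an abelian topological group which sends $e$ to zero extends to a continuous homomorphism of $G$. Up to a topological isomorphism, $G$ does not depend on $e$ \cite{Gra}, and it is lqc (see \cite{GA}). We identify $G^*$ with the group of all maps $X\to\TT$ vanishing at $e$, and $\hG$ with the subgroup of continuous maps.

In Case 1 below we follow the argument of \cite{Gs,GA}. The only change is the use of a maximal family of clopen sets instead of a partition of $X\setminus\{e\}$.

\begin{proof}[Proof of Theorem \ref{t:free}]
If $X$ is discrete, then so is $G$, and $G$ is Mackey. Assume that $X$ is not discrete.

\smallskip
{\em Case 1. The space $X$ is zero-dimensional.} Let $e$ be non-isolated, and let $(U_i)_{i\in I}$ be a maximal family of pairwise disjoint nonempty clopen sets not containing $e$. By maximality, $e$ lies in the closure of $U=\bigcup_i U_i$. In particular, $I$ is infinite. Let $u_i:G\to\ZZ$ be the homomorphism extending the characteristic function of $U_i$. The map $g\mapsto(u_i(g))_{i\in I}$ sends $G$ onto $\ZZ^{(I)}$. So, for $z\in\TT$ of infinite order, the family $(zu_i)_{i\in I}$ is asymptotically Kronecker and has cluster set $\{0\}$. By Lemma \ref{l:Kronecker}, its range $S_z$ is admissible.

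If $\|g\|_{S_z\cup S_{z+1/2}}<\frac14$, then all the integers $u_i(g)$ are even. Hence the character $\frac12\sum_iu_i$ belongs to $[S_z\cup S_{z+1/2}]$. It is discontinuous at $e$, so $S_z\cup S_{z+1/2}$ is not admissible. By Lemma \ref{l:criterion}(i), $G$ is not pre-Mackey.

Let $\tau$ be the topology of $G$, and put $S=S_z$ and $\nu=\tau\vee\tau_S$. Since $S$ is not equicontinuous at $e$, we have $\nu>\tau$. To prove that $G$ is not quasi-Mackey, we show that every $\nu$-continuous character $\eta$ is continuous on $X$. Choose a $\tau$-neighborhood $W$ of zero and $\e>0$ such that $|\eta(g)|\leq\frac14$ whenever $g\in W$ and $\|g\|_S\leq\e$. Let $x_\lambda\to x$ in $X$ and $\eta(x_\lambda-x)\to w$ in $\TT$. It suffices to prove that $w=0$.

This is clear if $\|x_\lambda-x\|_S=0$ for cofinally many $\lambda$. Otherwise $x\notin U$, the net is eventually in $U$, and it eventually avoids each $U_i$. Fix $t\in\NN$ and $l\in\ZZ$ with $|lz|\leq\e$. Take points $x_{\lambda_1},\dots,x_{\lambda_t}$ far along the net and in pairwise distinct sets $U_i$. Then $g=l\sum_{k=1}^t(x_{\lambda_k}-x)$ belongs to $W$ and satisfies $\|g\|_S\leq\e$, while $\eta(g)$ is as close to $tlw$ as we wish. So $|tlw|\leq\frac14$ for all $t$, and $lw=0$ by (\ref{e:multiples}). The integers $l$ with $|lz|\leq\e$ generate $\ZZ$, because a dense subgroup of $\TT$ is generated by its intersection with any neighborhood of zero. Thus $w=0$.

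\smallskip
{\em Case 2. The space $X$ is not zero-dimensional.} Then some zero set of $X$ is not open, since otherwise the cozero sets would form a clopen base. So there are a continuous $\phi:X\to[0,1]$ and a point $e$ in the closure of $\{\phi>0\}$ with $\phi(e)=0$. The maps $\phi/n \bmod 1$ form an unbounded null sequence in $\hG$. For $n\geq0$, put $\eta_n=\min\{n\phi,\frac12\}\bmod 1$. At each point of $X$, the characters $\chi_n=\eta_n-\eta_{n-1}\in\hG$ vanish for all large $n$. Their sum equals $\frac12$ on $\{\phi>0\}$ and $0$ elsewhere, so it is discontinuous at $e$. By Corollary \ref{c:series}, $G$ is not pre-Mackey.
\end{proof}

\section{Proof of Theorem \ref{t:lcs}}

For a linear functional $f$ on $E$, let $\bar f$ be the character $f\bmod1$. The map $f\mapsto\bar f$ is injective and sends $E'$ onto $\widehat E$, see \cite[Proposition 2.3]{Ban}. If $0\neq f\in E'$, then the characters $\overline{f/n}$ form an unbounded null sequence. So Theorem \ref{t:null} and Corollary \ref{c:series} apply to every nonzero locally convex space which is a pre-Mackey group.

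The next lemma rests on the classical description of the characters of $C(\Delta,\TT)$, which goes back to Varopoulos \cite{Var}.

\begin{lemma}\label{l:Cantor}
Let $\Delta$ be a Cantor set, and let $u:\Delta\to E'$ be a weak${}^*$ continuous map such that the functions $y\mapsto u(y)(x)$, $x\in E$, are dense in the real Banach space $C(\Delta)$. Then $S=\{\overline{u(y)}:y\in\Delta\}$ is admissible.
\end{lemma}

\begin{proof}
Reduction modulo $1$ maps $C(\Delta)$ onto $C(\Delta,\TT)$. So the Hausdorff completion of $(E,\tau_S)$ is $C(\Delta,\TT)$ with the uniform topology. A continuous character of this group lifts to $C(\Delta)$ as $\phi\mapsto\int\phi\,d\lambda\bmod1$, where $\lambda$ is a finite signed measure taking integer values on clopen sets. The total variation of $\lambda$ is then also integer-valued on clopen sets. Hence $\lambda$ has finite support and is an integer combination of point masses. Thus $[S]$ is generated by $S$.
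\end{proof}

We also use the following results.
\begin{enumerate}
\item[(G)] A subset of $\IR$ which is compact in the Bohr topology is compact in the usual topology (Glicksberg \cite{Gli}).
\item[(H)] If a Banach space $V$ contains no copy of $\ell_1$, then the unit ball of $V'$ is the norm-closed convex hull of its extreme points (Haydon \cite{Hay}).
\item[(R)] If a uniformly bounded sequence of real functions on a set has no pointwise convergent subsequence, then there are a subsequence $(v_n)$, $r\in\IR$ and $\delta>0$ such that $\bigcap_{n\in P}\{v_n\leq r\}\cap\bigcap_{n\in Q}\{v_n\geq r+\delta\}\neq\emptyset$ for all disjoint finite $P,Q\subseteq\NN$ (Rosenthal \cite{Ros}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:lcs}]
We may assume that $E\neq\{0\}$.

(i) Barrelled spaces are Mackey groups \cite{CMPT}. Conversely, let $E$ be quasibarrelled and pre-Mackey. It suffices to prove that a weak${}^*$ bounded set $B\subseteq E'$ is uniformly bounded on each bounded set $A\subseteq E$. If it is not, choose $f_n\in B$ with $\sup_A|f_n|>n^2$. The seminorm $p(x)=\sup_n|f_n(x)|/n$ is finite on $E$ and unbounded on $A$.

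The set $S$ of the characters $\overline{2^{-k}f_n/n}$, where $n\geq1$ and $k\geq0$, is the range of a null sequence. So it is admissible by Theorem \ref{t:null}. If a real number has absolute value at least $\frac14$, then its product with some $2^{-k}$, $k\geq 0$, has absolute value in $[\frac14,\frac12)$. Therefore $\|x\|_S<\frac14$ implies $p(x)\leq\frac14$. It follows that every $p$-bounded linear functional $h$ satisfies $\bar h\in[S]$, and so $h\in E'$. Thus $A$ is weakly bounded in the seminormed space $(E,p)$. By the uniform boundedness principle, $p$ is bounded on $A$, a contradiction.

\smallskip
(ii) Assume the condition on convex hulls, and let $K\subseteq\widehat E$ be compact. For $x\in E$, the map $\bar f\mapsto f(x)$ is continuous from $K$ to $\IR$ with the Bohr topology. By (G), the Bohr topology agrees with the usual one on the image of this map. So $\{f:\bar f\in K\}$ is weak${}^*$ compact, and hence $\mu(E,E')$-equicontinuous. Thus $\mu(E,E')$ is a compatible $g$-barrelled lqc topology, and it is the Mackey group topology.

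Conversely, let $E$ be separable and pre-Mackey, and let $K\subseteq E'$ be nonempty and weak${}^*$ compact. Replacing $K$ by $[-1,1]K$, we assume that $K$ is balanced. Since $E$ is separable, $K$ is metrizable. Let $V$ be the closure in $C(K)$ of the space of the functions $f\mapsto f(x)$, $x\in E$. We regard the elements of $V'$ as linear functionals on $E$. The unit ball of $V'$ is weak${}^*$ compact and absolutely convex, and it contains $K$. So it suffices to prove that $V'\subseteq E'$.

\smallskip
{\em Case 1. The space $V$ contains no copy of $\ell_1$.} The extreme points of the unit ball of $V'$ lie in $K$. By (H), the span of $K$ is norm dense in $V'$. So every $h\in V'$ is the sum of a series $\sum_nf_n$ with $f_n\in E'\cap V'$ and $\|f_n\|=O(4^{-n})$. By Corollary \ref{c:series}, $\bar h\in\widehat E$, that is, $h\in E'$.

\smallskip
{\em Case 2. The space $V$ contains a copy of $\ell_1$.} A normalized $\ell_1$-basis in $V$ has no weakly Cauchy subsequence. By dominated convergence, it has no subsequence converging pointwise on $K$. Take $(v_n)$, $r$ and $\delta$ as in (R). On the compact set
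\[
K_0=\bigcap_{n}\big(\{v_n\leq r\}\cup\{v_n\geq r+\delta\}\big)
\]
the characteristic functions of the sets $\{v_n\geq r+\delta\}$ define a continuous surjection $\pi:K_0\to\{0,1\}^\NN$.

Embed a Cantor set $\Delta_0$ into $\{0,1\}^\NN$ by means of the characteristic functions of all its clopen subsets. The map $\pi$ has a Borel right inverse $s$, and $s|_{\Delta_0}$ is continuous on a dense $G_\delta$-subset of $\Delta_0$ (see \cite{Kec}). Hence $s$ is continuous on some Cantor set $\Delta\subseteq\Delta_0$. Every clopen subset of $\Delta$ has the form $\{y\in\Delta:y_n=1\}$. Fix also a continuous surjection $q:\Delta\to K$, and define operators $T,R:V\to C(\Delta)$ of norm at most $1$ by $Tv=v\circ s$ and $Rv=v\circ q$.

We claim that $T$ and $T+R/\Lambda$ are surjective for all large $\Lambda>0$. Let $\phi\in C(\Delta)$ with $\|\phi\|\leq1$. Choose a clopen set $A\subseteq\Delta$ which contains $\{\phi\geq\frac12\}$ and misses $\{\phi\leq-\frac12\}$. Take $n,m$ with $A=\{y:y_n=1\}$ and $\Delta\setminus A=\{y:y_m=1\}$, and put $v=(v_n-v_m)/8$. Then $\|v\|\leq\frac14$, $Tv\geq\delta/8$ on $A$, and $Tv\leq-\delta/8$ off $A$. Consequently,
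\[
\|\phi-Tv\|\leq\theta:=\max\{\tfrac34,1-\tfrac\delta8\}<1,\qquad \|\phi-(T+R/\Lambda)v\|\leq\theta+\tfrac1{4\Lambda}.
\]
If $\theta+\frac1{4\Lambda}<1$, successive approximation proves the claim.

Since $E$ has dense image in $V$, Lemma \ref{l:Cantor} applies to both maps $u_1=\Lambda s$ and $u_2=\Lambda s+q$. As $K\subseteq u_2(\Delta)-u_1(\Delta)$, Lemma \ref{l:criterion}(i) shows that $S=\{\bar f:f\in K\}$ is admissible. Because $K$ is balanced, $\|x\|_S<\frac14$ implies $\sup_{f\in K}|f(x)|<\frac14$. So $\bar h\in[S]\subseteq\widehat E$ for every $h\in V'$, and again $V'\subseteq E'$.
\end{proof}

The results above do not decide the {\em existence} of a Mackey topology for all groups. By Remark \ref{r:example}, the dichotomy of Theorem \ref{t:metrizable} is false in general. By Theorems \ref{t:countable} and \ref{t:lcs}, the following question has a positive answer for countable groups and for separable locally convex spaces. We were not able to answer it in full.

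\begin{question}
Let $G$ be a separable pre-Mackey group such that some compact subset of $\hG$ is not virtually bounded. Must the Mackey topology of $G$ be $g$-barrelled?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aus1}
L. Au{\ss}enhofer, On the non-existence of the Mackey topology for locally quasi-convex groups, Forum Math. \textbf{30} (2018).

\bibitem{Aus2}
L. Au{\ss}enhofer, The group $\ZZ^{(\NN)}$ has no Mackey topology, Topology Appl.

\bibitem{AB}
L. Au{\ss}enhofer, D. de la Barrera Mayoral, Linear topologies on $\ZZ$ are not Mackey topologies, J. Pure Appl. Algebra \textbf{216} (2012), 1340--1347.

\bibitem{ABDM}
L. Au{\ss}enhofer, D. de la Barrera Mayoral, D. Dikranjan, E. Mart\'{\i}n-Peinador, ``Varopoulos paradigm'': Mackey property vs. metrizability in topological groups, arXiv:1603.03892.

\bibitem{AD}
L. Au{\ss}enhofer, D. Dikranjan, Mackey groups and Mackey topologies, Dissertationes Math. \textbf{567} (2021), 1--141.

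\bibitem{Ban}
W. Banaszczyk, \emph{Additive subgroups of topological vector spaces}, Lecture Notes in Math. 1466, Springer, 1991.

\bibitem{CMPT}
M.J. Chasco, E. Mart\'{\i}n-Peinador, V. Tarieladze, On Mackey topology for groups, Studia Math. \textbf{132} (1999), 257--284.

\bibitem{DMPT}
D. Dikranjan, E. Mart\'{\i}n-Peinador, V. Tarieladze, Group valued null sequences and metrizable non-Mackey groups, Forum Math. \textbf{26} (2014), 723--757.

\bibitem{G10}
S. Gabriyelyan, Groups of quasi-invariance and the Pontryagin duality, Topology Appl. \textbf{157} (2010), 2786--2802.

\bibitem{G16}
S. Gabriyelyan, On the Mackey topology for abelian topological groups and locally convex spaces, Topology Appl. \textbf{211} (2016), 11--23.

\bibitem{GCp}
S. Gabriyelyan, A characterization of barrelledness of $C_p(X)$, J. Math. Anal. Appl. \textbf{439} (2016), 364--369.

\bibitem{Gs}
S. Gabriyelyan, A locally quasi-convex abelian group without Mackey topology, arXiv:1708.06107.

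\bibitem{GA}
S. Gabriyelyan, On the Mackey problem for free abelian topological groups, arXiv:1804.00303.

\bibitem{G22}
S. Gabriyelyan, Compatible group topologies on a locally quasi-convex abelian group and the Mackey group problem, arXiv:2204.04389.

\bibitem{Gli}
I. Glicksberg, Uniform boundedness for groups, Canad. J. Math. \textbf{14} (1962), 269--276.

\bibitem{Gra}
M. Graev, Free topological groups, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{12} (1948), 278--324.

\bibitem{Hay}
R. Haydon, Some more characterizations of Banach spaces containing $\ell_1$, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 269--276.

\bibitem{Kec}
A.S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Ros}
H.P. Rosenthal, A characterization of Banach spaces containing $\ell^1$, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 2411--2413.

\bibitem{Rud}
W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

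\bibitem{Var}
N.Th. Varopoulos, Sur les ensembles parfaits et les s\'eries trigonom\'etriques, C. R. Acad. Sci. Paris \textbf{260} (1965).

\end{thebibliography}

\end{document}
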